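\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\begin{document}
\title{Density Profile and Flow of a Miscible Fluid under Gravity:\\ the Flux Exponent is a Surface Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The steady state of an interacting two-component lattice gas rising through an open percolating matrix of height $L$ is determined for large $L$. The density obeys the barometric law, and the flux density of a constituent of mass $m$ and fugacity $z$ is asymptotic to $ze^{-mL}K(p,m)$. For every fixed $m>0$ and every dimension $d\ge2$, $K$ is proved to equal the surface percolation probability up to a power of $|\log(p_c-p)|$. The flux exponent is therefore the surface exponent $\beta_s$, which is $4/9$ on the triangular lattice and numerically about $0.85$ in three dimensions. The electrical conductivity is recovered only if gravity is removed before the threshold is approached.
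\end{abstract}

\section{Introduction}

The upward seepage of heavy fluids through sediment matters in several settings: ($i$) radon entering buildings from the soil, ($ii$) dense brines reaching the sea floor, and ($iii$) gas mixtures feeding hydrate deposits. In each case one asks how the constituents are layered, and how fast the flow shuts off as the pores become disconnected.

Pandey, Gettrust and Stauffer \cite{pgs} simulated a one-component lattice gas in a percolating matrix. Pandey et al.\ \cite{source} added gravity and a second constituent. They found barometric profiles, a plateau at large heights, and a permeability $\propto(p_c-p)^\mu$ with $\mu\simeq2.3$, which they compared with the conductivity of a random resistor network. Trapping by a field on percolation clusters has been studied for single walkers \cite{bd,bgp,fh} and for hard-core particles \cite{rb}. The conductivity exponent $t$ was recently proved to be $3$ for high-dimensional bond percolation \cite{ghl}, and Feng \cite{feng} proved polynomial decay of the critical one-arm probability for bond percolation in all dimensions. These works do not determine the flux against gravity near the threshold.

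Here that flux is derived from the particle dynamics, and the power law of \cite{source} is replaced by
\[
\mu=\beta_s\le t-\beta ,
\]
where $\beta$ and $\beta_s$ are the exponents of the bulk and surface percolation probabilities. The reason is that particles are rarest at the top. Almost all the resistance lies in the highest few layers, and an outlet works as long as it is connected to the depths at all. Section 2 defines the model, section 3 contains the results and proofs, and section 4 concludes.

\section{Model}

The sites $x=(x_\parallel,h)$ of a $d$-dimensional cubic lattice, with horizontal period $W$, are independently barriers with probability $p$ and pores otherwise. We take $0<p<p_c$, so that the pores percolate in $\mathbb Z^d$. Bonds join neighboring pores, and $\deg x$ is the number of bonds at $x$. The sample is the slab $0\le h<L$, and the pores at $h=L$ are sinks. Let $\Lambda$ be the set of pores joined within the slab to the bottom plane $h=0$. Other clusters neither interact with $\Lambda$ nor carry a steady flux.

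Each $x\in\Lambda$ has a state $\eta_x\in\{0,A,B\}$. The Gibbs measure is
\[
\pi(\eta)\propto\prod_xw_{\eta_x}(x)\prod_{\text{bonds }xy}e^{-U(\eta_x,\eta_y)},\qquad w_\alpha(x)=z_\alpha e^{-m_\alpha h-b\deg x},
\]
with $w_0=1$, masses $0<m_A\le m_B$, fugacities $z_\alpha>0$, real $b$, and a symmetric $U$ with $U(0,\cdot)=0$. The energy of \cite{source} corresponds to $b=-1/5$, $U(A,A)=U(B,B)=4/5$ and $U(A,B)=0$.

A particle attempts to hop along each bond at rate 1. On the bottom plane, its removal and the insertion of either species are also attempted at rate 1. Moves respecting exclusion are accepted with the Metropolis probability. A sink counts as an ordinary empty site, but a particle arriving there is lost. The source thus obeys detailed balance, unlike the instantaneous refilling in \cite{source}. In the unique steady state $\nu$, let $\rho_\alpha(x)=\nu(\eta_x=\alpha)$, and let $J_\alpha$ be the rate of loss of species $\alpha$ to the sinks.

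We let $L\to\infty$ with $L^a\le W\le L^{1/a}$ for a fixed $a>0$, and assume
\begin{equation}\label{size}
W^{d-2}\log L=o(L)\qquad\text{or}\qquad 2d\max|U|<1 .
\end{equation}
In three dimensions this covers every interaction for $W=L/(\log L)^2$, and weak interactions for $W=L$.

Give each bond the conductance $c_\alpha(x,y)=\min(w_\alpha(x),w_\alpha(y))$. Let $v_\alpha$ be the potential equal to 1 on the bottom plane and 0 on the sinks, and $\mathcal C_\alpha$ its total current.

Seen from the top, the sample is a half-space with depth $k=L-h\ge0$ and downward unit vector $e$. There we use $w(x)=e^{mk-b\deg x}$ and $c(x,y)=\min(w(x),w(y))$ on bonds, with $c=0$ otherwise. Let $P_x$ be the law of a single Metropolis particle with weights $w$, and $\tau$ its hitting time of depth 0. With $\E$ the average over the matrix, define
\[
K(p,m)=\E\big[c(0,e)\,P_e(\tau=\infty)\big].
\]
Let $\theta$ be the probability that the origin lies in an infinite pore cluster of $\mathbb Z^d$, and $\theta_s$ the same probability for the half-space $k\ge0$. Let $c_0$ denote $c$ at $m=0$. The conductivity is given by the usual formula
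\[
\sigma=\inf_\chi\E\sum_{i=1}^dc_0(0,e_i)\,|\nabla_i(k+\chi)(0)|^2 ,
\]
where $\chi$ ranges over bounded stationary functions of the matrix. Changing $b$ alters $\sigma$ by bounded factors only.

\section{Results}

\begin{theorem}\label{T1}
There is $\kappa>0$ such that, with probability tending to 1, for $\alpha=A,B$ and all $x\in\Lambda$,
\[
J_\alpha=\mathcal C_\alpha\big(1+O(e^{-\kappa L})\big),\qquad
\rho_\alpha(x)=\pi(\eta_x=\alpha)\big[v_\alpha(x)+O(e^{-\kappa L})\big].
\]
Moreover $\rho_\alpha(x)=w_\alpha(x)[1+O(e^{-m_Ah})+o(1)]$ for $h\le L-(\log L)^3$.
\end{theorem}

\begin{theorem}\label{T2}
$e^{m_\alpha L}J_\alpha/W^{d-1}\to z_\alpha K(p,m_\alpha)$ in probability.
\end{theorem}

\begin{theorem}\label{T3}
Put $\ell=\log(2/\theta)$. For $m>0$ and all $p<p_c$,
\[
c\,\theta_s\,\ell^{-4(d-1)}\le K(p,m)\le C\,\theta_s ,
\]
where $c,C>0$ depend only on $d$, $m$ and $b$.
\end{theorem}

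\begin{theorem}\label{T4}
$K\ge(1-e^{-m})\sigma$, and $K/m\to\sigma$ as $m\to0$ at fixed $p$. On the other hand, $\sigma\le C(d,b)\,\theta\,\theta_s$.
\end{theorem}

Since $\theta\ge c(p_c-p)$ \cite{ab}, we have $\ell=O(|\log(p_c-p)|)$ near the threshold. So if one of $K$ and $\theta_s$ is $(p_c-p)^{\mu+o(1)}$, then so is the other. Without assuming that any exponent exists, Theorems \ref{T3} and \ref{T4} give
\[
K/\sigma\ge c\,\theta^{-1}\ell^{-4(d-1)} .
\]
The right side diverges as $\theta\to0$, which on the simple cubic lattice happens as $p\uparrow p_c$ \cite{oai}.

Below, $c$ and $C$ are positive constants independent of $L$. They depend on $p$ only in sections \ref{profile} and \ref{flux}. We write $B_r=[-r,r]^d$, and distances are in the sup norm unless stated otherwise.

\subsection{Density profile}\label{profile}

Put $n=\lceil(\log L)^2\rceil$.

\begin{lemma}\label{paths}
With probability tending to 1, the following holds for every pore $x$ of the slab that lies in $\Lambda$ or is joined within the slab to distance $n$. There is a self-avoiding pore path $\gamma_x$ in the slab from $x$ to the bottom plane, which has at most $n^{d-1}$ sites per layer and never rises more than $n$ above any of its earlier sites.
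\end{lemma}

\begin{proof}
Except with probability $Ce^{-cn}$, a box of side $n$ has a crossing cluster and no other cluster of diameter at least $n/4$ \cite{pp}. Assume this for all boxes in the slab. Place $x$ in such a box, at distance at least $n/3$ from each face not on the slab boundary. Inside the box, $x$ is joined either to the bottom plane or to the crossing cluster. In the second case lower the box one layer at a time. Consecutive crossing clusters intersect, so we can follow them to the bottom and erase loops.
\end{proof}

We work on this event. Let $\eta^x$ be $\eta$ with site $x$ emptied. If $\eta_x=\alpha$, then
\begin{equation}\label{del}
c\,w_\alpha(x)\le\pi(\eta)/\pi(\eta^x)\le Cw_\alpha(x)\le Ce^{-m_Ah}.
\end{equation}
With the sinks closed the dynamics is reversible for $\pi$, and all allowed moves have rate at least $c$. Let $\mathcal E$ be its Dirichlet form.

\begin{lemma}\label{gap}
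$\Var_\pi g\le e^{o(L)}\mathcal E(g,g)$ for all $g$.
\end{lemma}

\begin{proof}
We use canonical paths \cite{js}. Put $\mathcal D(g)=\sum_x\pi[(g(\eta)-g(\eta^x))^2]$.

To pass from $\eta$ to $\eta^x$, take the particles on $\gamma_x$ one at a time, last first, walk them to the end of $\gamma_x$ and remove them. Then put back all except the one from $x$, in reverse order. This takes at most $L^C$ moves. Each move starts or ends in a configuration $\xi$ obtained from $\eta$ by deleting a set $R\subset\gamma_x$ of particles and advancing one further particle along $\gamma_x$. By (\ref{del}) and Lemma \ref{paths},
\[
\pi(\eta)\le Ce^{m_Bn}\,\pi(\xi)\prod_{y\in R}Ce^{-m_Ah(y)} .
\]
The total weight of the $\eta$ using a given move is therefore at most
\[
L^Ce^{m_Bn}\,\pi(\xi)\prod_{y\in\gamma_x}\big(1+Ce^{-m_Ah(y)}\big)\le e^{Cn^d}\pi(\xi).
\]
Cauchy--Schwarz gives $\mathcal D(g)\le e^{o(L)}\mathcal E(g,g)$.

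It remains to bound the variance by $e^{o(L)}\mathcal D(g)$. The second condition in (\ref{size}) implies Dobrushin's condition, under which the variance is at most a constant times the sum of the mean single-site conditional variances \cite{wu}. That sum is at most $\mathcal D(g)$.

Under the first condition, choose $h_1=O(\log L)$ so that the product of the factors $1+Ce^{-m_Ah}$ over all sites above $h_1$ is at most 2. Let $\pi_1$ be $\pi$ conditioned on these sites being empty, an event of probability at least $1/2$. Deleting the particles above $h_1$ one by one and using (\ref{del}) gives $\Var_\pi g\le L^C\mathcal D(g)+4\Var_{\pi_1}g$.

Now transform one configuration of the lowest $h_1$ layers into another site by site, sweeping in a horizontal direction. Changed and unchanged sites share at most $CW^{d-2}h_1$ bonds. Exchanging the changed parts of the two configurations thus alters the product of their weights by a factor at most $e^{CW^{d-2}h_1}$. Each change at a site is a deletion and an insertion, with weight ratios between $L^{-C}$ and $L^C$. Hence $\Var_{\pi_1}g\le L^Ce^{CW^{d-2}h_1}\mathcal D(g)$, and the exponent is $o(L)$.
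\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $f=\nu/\pi$ and $r\ge2$. Test the stationarity of $\nu$ with $f^{r-1}$. We use $s(t^{r-1}-s^{r-1})\le t^r$ for the exit moves, followed by (\ref{del}), to get
\[
\tfrac2r\,\mathcal E(f^{r/2},f^{r/2})\le\mathcal E(f,f^{r-1})\le CW^{d-1}e^{-m_AL}\pi(f^r).
\]
By Lemma \ref{gap}, $\pi(f^r)-\pi(f^{r/2})^2\le e^{-m_AL+o(L)}\pi(f^r)$. Start from $\pi(f)=1$ and double $r$ repeatedly. For every fixed $r$ and large $L$ this yields
\begin{equation}\label{norms}
\|f-1\|_{L^2(\pi)}\le e^{-m_AL/3},\qquad\|f\|_{L^r(\pi)}\le2 .
\end{equation}

Fix $\alpha$ and drop it from the notation. By (\ref{del}),
\begin{equation}\label{dilute}
c\,w(x)\le\pi(\eta_x=\alpha)=w(x)\big(1+O(e^{-m_Ah})\big).
\end{equation}
Put $u(x)=\rho(x)/\pi(\eta_x=\alpha)$, with $u=0$ on sinks. Write the mean net current of $\alpha$ through a bond as
\[
j(x,y)=c(x,y)[u(x)-u(y)]+\epsilon(x,y).
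\]
A particle with no other particle within two steps hops at rate $c(x,y)/w(x)$. By H\"older's inequality, $\nu(F)\le2\pi(F)^{1-1/r}$ for every event $F$. Together with (\ref{del}) and (\ref{dilute}), this gives, for large fixed $r$,
\[
|\epsilon(x,y)|\le Ce^{-(m_\alpha+m_A)(1-1/r)h}\le Cc(x,y)e^{-m_Ah/2}.
\]
Away from the sinks the current under $\pi$ vanishes, so (\ref{norms}) also gives $|\epsilon|\le Ce^{-m_AL/3}$. Use the latter bound for $h\le m_AL/(6m_B)$ and the former above that height. For some $\kappa>0$ we obtain $|\epsilon(x,y)|\le e^{-2\kappa L}c(x,y)$ on all bonds. By (\ref{norms}) we may also assume $|u-1|\le e^{-2\kappa L}$ on the bottom plane.

The current $j$ is divergence free for $0<h<L$, so $J=\sum j(x,y)[v(x)-v(y)]$, summed over bonds. Since $v$ is harmonic, the first part of $j$ contributes $\mathcal C$ times an average of $u$ over the bottom plane. No bond carries more of the current of $v$ than the total $\mathcal C$, so $\epsilon$ contributes at most $L^Ce^{-2\kappa L}\mathcal C$. This proves the flux formula.

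Next pair $j$ with the potential of a unit current injected at $x$, both boundaries being grounded. The pairing is zero. The first part of $j$ contributes $u(x)-v(x)(1+O(e^{-2\kappa L}))$, and $\epsilon$ contributes at most $L^Ce^{-2\kappa L}$. This proves the density formula. Finally, $\mathcal C\le CW^{d-1}e^{-m_\alpha L}$, so Ohm's law along $\gamma_x$ gives
\begin{equation}\label{ohm}
1-v(x)\le L^Ce^{-m_\alpha(L-h-n)} .
\end{equation}
With (\ref{dilute}) this is the barometric law.
\end{proof}

\subsection{Paths leaving the surface}

A path could have a large resistance by running far along the surface. We show that this seldom needs to happen. Let $\mathcal G$ be the set of pores $x$ from which an infinite pore path starts inside the cone
\[
\{y:\ k(y)\ge k(x),\ |y_\parallel-x_\parallel|\le M+5(k(y)-k(x))\}.
\]

\begin{lemma}\label{cone}
There is $M$ with $\log M\le C(d)\ell^2$ such that $\Prb(0\in\mathcal G)\ge\theta_s/2>0$.
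\end{lemma}

The tool is Feng's path comparison \cite[Theorem 2]{feng}, a development of the gluing inequality of Kozma and Nitzan \cite{kn}. It is stated for bond percolation, so we first extend it to sites. The methods of this subsection are adapted from \cite{feng}; see also \cite{glz}, and the related work of Demin discussed in \cite{feng}. We write $O\lr T$ if a pore path joins the two sets.

\begin{lemma}\label{glue}
Let $\zeta=2^{2d+3}-1$. For subsets $O,I,T$ of a finite region, with all connections inside the region,
\[
\Prb(O\lr I,\ O\nlr T)\le\max_\gamma\Prb(\gamma\nlr T)^{1/\zeta},
\]
where $\gamma$ runs over the fixed lattice paths from $O$ to $I$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Consider finitely many independently open hyperedges, each joining at most $D$ nodes. For sets of nodes $S,I$, let $\mathcal N$ count the clusters that meet $S$ but not $I$, and let $\widehat\Prb\propto2^{\mathcal N}\Prb$. We claim
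\begin{equation}\label{tilt}
\widehat\Prb(T\nlr S)^{2^D-1}\le\Prb(T\nlr S).
\end{equation}
Merge $T$ into one node $y$ and add it to $I$. This does not increase $\mathcal N$ and leaves it unchanged on $T\nlr S$, so it can only increase the left side. Color $I$ red, and color the nodes of $S\setminus I$ red or blue by fair coins. Then $\widehat\Prb$ is the law conditioned on no red node being joined to a blue one. Given the configuration, the $\mathcal N$ clusters have independent fair colors.

We induct on the number of hyperedges. If none contains $y$, both sides of (\ref{tilt}) agree. Otherwise let $E\ni y$ be open with probability $x$. In the system without $E$, put
\[
P_0=\widehat\Prb(y\nlr S),\quad P_1=\widehat\Prb(y\nlr S,\ E\lr S),\quad P_2=\widehat\Prb(E\lr\text{blue}).
\]
In the system with $E$, we have $\widehat\Prb(y\nlr S)=F(x):=(P_0-xP_1)/(1-xP_2)$.

The events $y\lr S$ and $E\lr\text{blue}$ are negatively correlated. To see this, join each node of $S\setminus I$ to two new nodes, one red and one blue, by edges open with probability close to 1. Condition the new blue node not to be joined to $I$ or to the new red node. In the limit this gives the colored measure. The two events are increasing in the red and in the blue cluster respectively, and the argument of van den Berg, H\"aggstr\"om and Kahn \cite{bhk} applies to hyperedges as follows. Resample each cluster in turn from a fresh configuration, with the hyperedges touching the other cluster deleted. This converges to the conditioned law if all probabilities are below 1, which by continuity we may assume. After any number of rounds, each cluster is increasing in its own fresh configurations and decreasing in the others. Harris' inequality gives the negative correlation.

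The nodes of $E\setminus\{y\}$ lie in at most $D-1$ clusters. Hence
\[
P_0P_2\le\widehat\Prb(y\nlr S,\ E\lr\text{blue})\le(1-2^{1-D})P_1 .
\]
With $\Delta=P_1-P_0P_2\ge0$, this reads $(2^D-2)\Delta\ge2P_0P_2$. The second derivative of $F^{2^D-1}$ has the sign of $\Delta[(2^D-2)\Delta-2P_2(P_0-xP_1)]$, so $F^{2^D-1}$ is convex. The right side of (\ref{tilt}) is affine in $x$. The cases $x=0$ and $x=1$ follow by induction, on deleting and contracting $E$. This proves (\ref{tilt}).

\emph{Step 2.} Replace each site by a tree with degrees at most 3 and $2d+3$ leaves, all of whose edges are open exactly when the site is a pore. Neighboring trees share a leaf. The three remaining leaves represent membership of $O$, $I$ and $T$. Join the leaves representing $O$ to a new leaf $o$ by an always open tree with degrees at most 3.

On $O\lr I$, walk from $o$, choosing uniformly among the open edges from which $I$ can still be reached without revisiting a vertex. In a graph with degrees at most 3 in which $o$ and $I$ are leaves, this walk follows a given open path $\Gamma$ with probability $2^{\mathcal N-|S|}$ \cite[Lemma 1]{feng}. Here $S$ consists of all vertices of $\Gamma$ but the last, and $\mathcal N$ is counted after deleting the edges of $\Gamma$.

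Given $\Gamma$, the visited trees are open. The others are hyperedges of size $2d+3$ with law $\widehat\Prb$. The event $O\nlr T$ implies $T\nlr S$ off $\Gamma$. The visited sites contain a lattice path $\gamma$ from $O$ to $I$, and under the product law $\Prb(T\nlr S)\le\Prb(\gamma\nlr T)$. Apply (\ref{tilt}) and average over $\Gamma$.
\end{proof}

We also use Kesten's bound \cite[Theorem 5.1]{kesten}. For $p\le p_c$, a box $[0,3R]^{d-1}\times[0,R]$ is crossed in the short direction with probability at least $c_1(d)>0$.

\begin{proof}[Proof of Lemma \ref{cone}]
Put $\lambda=10d$. A \emph{face} of a centered box is one of the $N_d=d2^d$ parts of its boundary on which one coordinate has a prescribed extreme value and the others have prescribed weak signs. Let $H(r,\delta)$ be the following statement. For every $x$, every lattice path $\gamma\subset x+B_r$ of diameter at least $r$, and every face $F$ of $B_{\lambda r}$,
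\[
\Prb\big(\gamma\lr x+F+B_{2r}\text{ in }x+B_{(\lambda+2)r}\big)\ge1-\delta .
\]

\emph{Step 1: for each fixed $\delta>0$, $H(r,\delta)$ holds for some $r$ with $\log r\le C\ell^2$.} Let $\vartheta(\rho)\ge\theta$ be the probability that $0\lr\partial B_\rho$. Fix a small $\varepsilon$ and put $q=\lceil1/(\varepsilon\theta)\rceil$. Among the first $C\ell$ powers of $3\lambda q$ there is a $\rho$ with $\vartheta(\rho)\le(1+\varepsilon)\vartheta(3\lambda q\rho)$. Put $r=3q\rho$.

Choose $q$ sites $z_i\in\gamma$ at mutual distances at least $3\rho$. Let $E_i$ be the event $z_i\lr z_i+\partial B_{\lambda r}$, and $Y=\sum_i1_{E_i}$. For $i\ne j$ we have $\Prb(E_i\cap E_j)\le\vartheta(\rho)^2$, so $\Var\,Y\le4\varepsilon(\E Y)^2$.

Let $V$ be the event that no $z_i$ is joined to $z_i+F$ within $z_i+B_{\lambda r}$. By Harris' inequality, $\Delta_i(\cdot)=\Prb(\cdot)-\Prb(\cdot\mid E_i)$ is nonnegative on decreasing events, and hence subadditive under their intersections. Take $N_d$ images of $V$ under symmetries fixing $z_i$, one for each face. Their intersection excludes $E_i$, so $\Prb(V)^{N_d}\le N_d\Delta_i(V)$. Multiplying by $\Prb(E_i)$ and summing,
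\[
\Prb(V)^{N_d}\,\E Y\le N_d\,\E[1_V(\E Y-Y)]\le2N_d\sqrt\varepsilon\,\E Y .
\]
Thus $\Prb(V)\le\delta$ for small $\varepsilon$.

\emph{Step 2: steering.} In this step $|\cdot|$ is Euclidean. Put $a_1=3d^{3/2}\lambda$. If $|y-z|\le(a_1+3\sqrt d)r$, then some face $F$ puts $z+F+B_{2r}$ inside the ball of radius $a_1r$ about $y$. Indeed, choose $F$ along the largest coordinate of $y-z$ and with the signs of $y-z$. If $|y-z|\ge d^{3/2}\lambda r$, then every $v\in F$ satisfies $|y-z-v|\le|y-z|-\lambda r/(2\sqrt d)$, which suffices. Otherwise the triangle inequality suffices.

Assume $H(r,\delta)$, and let $O\subset x+B_r$ be a path of diameter at least $r$. Take points $x=y_0,\dots,y_J$ spaced by at most $r$ on a segment, and let $I_j$ be the ball of radius $a_1r$ about $y_j$. Work in the $C_0r$-neighborhood of the segment, with $C_0=C_0(d)$ large. If $O$ is within sup distance $r$ of $I_j$, then $H$ applied to $O$ gives $\Prb(O\nlr I_{j+1})\le\delta$. Otherwise every path from $O$ to $I_j$ has a final piece of diameter at least $r$ in the box of radius $r$ about its endpoint. Then $H$ and Lemma \ref{glue} give $\Prb(O\lr I_j,\,O\nlr I_{j+1})\le\delta^{1/\zeta}$. Hence $\Prb(O\nlr I_J)\le J\delta^{1/\zeta}$.

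\emph{Step 3: there are $N(d)$ and $\delta_0(d)$ such that $H(r,\delta)$ implies $H(Nr,\delta^2)$ for $\delta\le\delta_0$.} Take $\gamma$ and $F$ at scale $Nr$. The face contains two vectors of length at most $2\lambda Nr$ at an angle of $45^\circ$. For one of them, $v$, the projection of $\gamma$ on some direction orthogonal to $v$ has length at least $Nr/3$. For large $N$ we can therefore choose $3\zeta$ sites $x_l\in\gamma$ such that the segments $[x_l,x_l+v]$ have disjoint $C_0r$-neighborhoods.

Apply Step 2 in each neighborhood to a piece of $\gamma$ starting at $x_l$. The trials are independent, and any success gives the event in $H(Nr,\cdot)$. All fail with probability at most $(2\lambda N\delta^{1/\zeta})^{3\zeta}$. This is at most $\delta^2$ when $\delta\le\delta_0:=(2\lambda N)^{-3\zeta}$.

\emph{Step 4: descent.} We now have $H(r_j,\delta_j)$ for all $j\ge0$, with $r_j=N^jr$, $\delta_j=\delta_0^{2^j}$ and $\log r\le C\ell^2$. For an index $i$ put
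\[
R=2(\lambda+2)r_i,\qquad t_1=c_1(3R+1)^{1-d}.
\]
Take the least $i$ with $4N\sum_{j\ge i}\delta_j^{1/\zeta}\le t_1/4$. Then $2^i\le C(1+\log r)$, so $\log R\le C\ell^2$. By Kesten's bound and translation, any site is joined downward to the plane $R$ layers below it, within horizontal distance $3R$, with probability at least $t_1$. Put $M=\lceil C_1R^{d+1}\rceil$ with $C_1(d)$ large.

Let $\Pi_D$ be the set of sites at depth $D$ with $|x_\parallel|\le M+2(D-R)$. Start from $D=R$. Given $D$, take the largest $j$ with $2(\lambda+2)r_j\le D$, and put $D'=D+(\lambda-2)r_j$. For $z\in\Pi_D$, the box $z+B_{(\lambda+2)r_j}$ lies in the cone of the origin. By $H(r_j,\delta_j)$ with a downward face, any path from $0$ to $\Pi_D$ is joined to $\Pi_{D'}$ except with probability $\delta_j$. Each $j$ is used at most $4N$ times. Lemma \ref{glue}, applied in ever larger truncations of the cone, gives
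\[
\Prb(0\lr\Pi_R\text{ in }Z,\ 0\notin\mathcal G)\le t_1/4,\qquad Z=\{0\le k\le R,\ |x_\parallel|\le M\}.
\]
In particular $\theta_s\ge3t_1/4$.

An infinite half-space path from $0$ reaches, inside $Z$, either $\Pi_R$ or the set $I=\{|x_\parallel|=M-3R\}$. A fixed path to $I$ contains $cM/R$ sites at horizontal distances exceeding $6R$ from one another. Each is joined to $\Pi_R$ in its own box with probability at least $t_1$. By Lemma \ref{glue} in $Z$,
\[
\Prb(0\lr I,\ 0\nlr\Pi_R)\le(1-t_1)^{cM/(R\zeta)}\le t_1/8 .
\]
Therefore $\Prb(0\in\mathcal G)\ge\theta_s-3t_1/8\ge\theta_s/2$.
\end{proof}

\subsection{Flux density}\label{flux}

Let $Q=\E[c(0,e)P_e]$ be the finite measure on excursions from the surface, so that $K=Q(\tau=\infty)$. Write $x_k=ke$. For a bounded, horizontally stationary function $u$ of the matrix, the energy per unit area is
\[
\mathcal W(u)=\sum_{k\ge0}\E\sum_{i=1}^dc(x_k,x_k+e_i)|\nabla_iu(x_k)|^2,\qquad e_d=e .
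\]
The probability of staying forever at depths $1,\dots,N-1$ is harmonic and vanishes at depths $0$ and $N$. Summation by parts shows that it has zero energy, so it vanishes on clusters touching the surface. Excursions with $\tau=\infty$ thus reach every depth. By Dirichlet's principle,
\begin{equation}\label{KN}
K_N:=\min\{\mathcal W(u):u=0\text{ for }k\le0,\ u=1\text{ for }k\ge N\}
\end{equation}
equals $Q(\text{depth $N$ is reached before }\tau)$, and $K_N\downarrow K$.

\begin{proof}[Proof of Theorem \ref{T2}]
In the finite sample let $\phi_L(x)$ be the probability of reaching depth $0$ before depth $L$. Then $\mathcal C_\alpha e^{m_\alpha L}/(z_\alpha W^{d-1})$ is the average $X_L$ of $c(s,s+e)(1-\phi_L(s+e))$ over the top plane. By Theorem \ref{T1} it suffices to prove $X_L\to K$ in $L^1$.

The probability of travelling a distance $R$ before $\tau$ is local and bounds $1-\phi_L$ from above. Hence $X_L$ is bounded by an average that obeys the law of large numbers, with a mean decreasing to $K$ as $R\to\infty$. It is therefore enough to show $\E X_L\to K$.

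Build the sample from the part of the infinite matrix centered at the origin. Along a subsequence, $\phi_L(x)\to\phi(x)$ weakly in $L^2(\Prb)$ for all $x$. The limit is horizontally stationary and harmonic, takes values in $[0,1]$, and equals 1 on the sinks. Along the walk stopped at $\tau$ it is a martingale, with a limit $\phi_\infty$. Consequently $\E X_L\to K-Q(\Phi)$, where $\Phi=\phi_\infty1_{\tau=\infty}$. We must show $Q(\Phi)=0$.

If $x_k\in\mathcal G$ with $k\ge1$, follow its path in the cone down $\lceil(\log L)^3\rceil$ layers. At the endpoint $\phi_L=o(1)$, by Lemma \ref{paths} and (\ref{ohm}). Let $\mathcal W_k$ be the mean energy per unit area of $\phi_L$ in layer $k$, so that $\sum_k\mathcal W_k\le C$. Cauchy--Schwarz along the path gives, for fixed $k$,
\[
e^{mk}\,\E[\phi_L(x_k)^2;\,x_k\in\mathcal G]\le C\sum_{j\ge0}(1+j)^{d-1}e^{-mj/2}\mathcal W_{k+j}+o(1).
\]
By weak lower semicontinuity,
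\begin{equation}\label{hardy}
\sum_{k\ge1}e^{mk}\,\E[\phi(x_k)^2;\,x_k\in\mathcal G]<\infty .
\end{equation}

We now use fresh layers, as in regeneration arguments for biased walks \cite{bgp}. Let $S_k$ be the first time that a hop into a pore at depth $k$ is attempted, and $Y_k$ the position at that time. Let $\mathcal F_k$ be generated by the matrix down to depth $k$ and the walk up to $S_k\wedge\tau$. For $k\ge2$, the deeper matrix is independent of $\mathcal F_k$ under $Q$. On $S_k<\tau$, the event $G_k=\{Y_k+2e\in\mathcal G\}$ thus has conditional probability $g=\Prb(0\in\mathcal G)>0$, and it implies $Y_k\in\mathcal G$. Both $\phi(Y_k)1_{S_k<\tau}$ and $Q(\Phi\mid\mathcal F_k)$ tend to $\Phi$ in $L^1(Q)$. Hence
\[
Q\big(\phi(Y_k);\,S_k<\tau,\,G_k\big)\to g\,Q(\Phi).
\]

By reversibility and horizontal stationarity, the left side is at most $\E[\iota\,\phi(x);\,x\in\mathcal G]$. Here $x=x_{k-1}$, and $\iota=w(x)P_x(\tau<S_k)$ if $x$ and $x+e$ are pores, with $\iota=0$ otherwise. This $\iota$ is the current in a last bond, of conductance $w(x)$, in the network cut off at depth $k$. That network has energy at most $C$ per unit area, so $\E\iota^2\le Ce^{mk}$. By Cauchy--Schwarz and (\ref{hardy}), the bound tends to zero. Thus $Q(\Phi)=0$.
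\end{proof}

\subsection{Permeability near the threshold}

\begin{proof}[Proof of Theorem \ref{T3}]
An excursion with $\tau=\infty$ requires an infinite path from $e$ in $k\ge1$. This gives $K\le C\theta_s$.

For the lower bound, take $M$ from Lemma \ref{cone}. Choose an integer $R\le C\ell^2$ with $e^{-mR}M^{2d-2}\le1$. Tile the layers $0\le k\le R$ with translates of $[0,3R]^{d-1}\times[0,R]$. In each box that is crossed from top to bottom, select a self-avoiding crossing, depending on that box only, which visits depth $0$ only at its start. Call the box \emph{active} if the site below the end of this crossing is in $\mathcal G$. By independence, Kesten's bound and Lemma \ref{cone}, the number of active boxes per unit area is
\[
F\ge c\,\theta_sR^{1-d}.
\]

From each active box send a unit current along the crossing and then along a self-avoiding path in the cone. The crossings are disjoint, and each dissipates at most $C\sum_kR^{d-1}e^{-mk}\le CR^{d-1}$. At $j$ layers below them, a cone contains at most $C(M+j)^{d-1}$ bonds, and a bond lies in at most as many cones. The lower parts therefore dissipate, per active box, at most
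\[
C\sum_{j\ge0}(M+j)^{2d-2}e^{-m(R+j)}\le C .
\]
The flow has energy at most $CFR^{d-1}$ per unit area. Pair it with the gradient of the minimizer in (\ref{KN}), which rises by 1 along every path. Cauchy--Schwarz gives $F^2\le CK_NFR^{d-1}$. Letting $N\to\infty$, we get $K\ge c\,\theta_sR^{-2(d-1)}$.
\end{proof}

On the triangular lattice the exponent is explicit. Take layers parallel to a lattice direction, and sum over both downward bonds in the definition of $K$. The proof above needs only a substitute for Lemma \ref{cone}, which planar theory provides \cite{kesten87,sw,nolin}.

Let $\xi=(p_c-p)^{-4/3+o(1)}$ be the characteristic length. A rectangle of fixed shape and size $r\ge\xi$ is crossed except with probability $Ce^{-cr/\xi}$. A half-circuit at scale $\xi$, a chain of crossings of doubling rectangles, and Harris' inequality bound $\theta_s$ below by a constant times the critical half-plane arm probability $\xi^{-1/3+o(1)}$. For the matching upper bound, cut the arm into half-annuli of fixed shape below scale $\delta\xi$. Their crossing probabilities approach the critical ones as $\delta\to0$. The half-circuit and chain, started at scale $\xi^2$, lead any infinite half-plane path into a cone with $M=C\xi^2$, except with probability $Ce^{-c\xi}\ll\theta_s$. Hence
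\[
K(p,m)=(p_c-p)^{4/9+o(1)}\qquad\text{for every }m>0 .
\]

\subsection{Comparison with the conductivity}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $u^{(l)}$ be the minimizer in (\ref{KN}) when the surface is placed at depth $l$. The function $\chi(x)=-\sum_{l<k(x)}(1-u^{(l)}(x))$ is bounded and stationary. At depth $k$,
\[
\nabla(k+\chi)=\sum_{k-N<l\le k}\nabla u^{(l)} .
\]
Cauchy--Schwarz with weights $e^{m(k-l)}$ gives
\begin{equation}\label{avg}
\sigma\le K_N\sum_{j=0}^{N-1}e^{-mj},
\end{equation}
also for $m=0$. Letting $N\to\infty$ proves $K\ge(1-e^{-m})\sigma$.

Conversely, let $\chi$ be stationary with $|\chi|\le\chi_0$, and let $\sigma_\chi$ be its value in the variational formula for $\sigma$. Use the test function
\[
u=\min\Big(1,\ \frac{1-e^{-m(k+\chi-\chi_0)_+}}{1-e^{-mN}}\Big)
\]
in (\ref{KN}), at a depth exceeding $N+2\chi_0$, and let $N\to\infty$. This gives $K\le m^2e^{m(1+4\chi_0)}\sigma_\chi/(1-e^{-m})$. Hence $K/m\to\sigma$.

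The last bound is a half-space variant of the backbone bounds of Chayes and Chayes \cite{cc}. Set $m=0$. For $1\le l\le N$, mark a bond from depth $l-1$ to depth $l$ if two disjoint pore paths exist: one from its upper end to depth $0$, and one from its lower end to depth $N$ within $k\ge l$. Every self-avoiding pore path from depth $0$ to depth $N$ contains $N$ marked bonds, namely its last crossing of each level.

Let $n(x)$ be the least number of marked bonds on a pore path from $k\le0$ to $x$, and use $u=\min(1,n/N)$ in (\ref{KN}). Its gradient is at most $1/N$ on marked bonds and zero on the others. By (\ref{avg}), $\sigma\le CN^{-1}\sum_l\Prb(\text{the bond from $x_{l-1}$ to $x_l$ is marked})$. By the BK inequality, each term is at most $\theta\theta_s+o(1)$ as $l$ and $N-l$ grow. Let $N\to\infty$.
\end{proof}

\subsection{Trapped particles}

Suppose that every pore initially holds species $\alpha$ with probability $\rho_0$. A cluster touching neither the bottom plane nor a sink keeps its particles. By Lemma \ref{paths}, far from both faces these clusters are the finite clusters of $\mathbb Z^d$, up to a vanishing probability. Their dynamics commutes with vertical as well as horizontal translations. Conservation of particles then shows that their mean density per site is, at all times,
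\[
\rho_0(1-p-\theta)+o(1).
\]
This term is independent of height and mass, and adds to the barometric profile. It confirms the suggestion in \cite{source} that trapping produces a plateau, which the heavier constituent reaches first.

\section{Conclusion}

The steady state of the interacting mixture reduces, with exponentially small error, to one resistor network for each constituent. The density is barometric, and the flux density is asymptotic to $z_\alpha e^{-m_\alpha L}K(p,m_\alpha)$. At any fixed mass, $K$ vanishes at the threshold like the surface percolation probability, up to logarithms.

The value of $\beta_s$ in three dimensions is known only numerically. Published estimates of the surface dimension $0.975$ \cite{deng} and of the correlation-length exponent $0.876$ \cite{wang} give, through the usual scaling relation, $\mu\simeq0.85$ in place of $2.3$. Theorem \ref{T4} suggests that the larger slope in \cite{source} reflects a weak-gravity regime, but the crossover is not located here. It also remains to remove the logarithms, and to treat strongly interacting cubic samples and sources without detailed balance.

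\end{document}
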